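\documentclass[12pt, leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbf{C}}}
\newcommand{\T}{{\mathbf{T}}}
\newcommand{\del}{{\partial}}
\newcommand{\pnc}{{\mathbf{P}^n(\mathbf{C})}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rmk}[equation]{\indent {\it Remark}\rm}
\newenvironment{pf}
{{\it Proof.}\hskip10pt}{\hfill{\it Q.E.D.}\par\vskip10pt}

\title{Thin Annuli and Noguchi's Second Main Theorem for Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Noguchi's second main theorem for holomorphic
curves and divisors that are totally geodesic for a $C^\infty$
connection. The Wronskian is estimated pointwise, inside a thin annulus,
by the inequalities of Cauchy and Harnack. The lemma on logarithmic
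derivative is not used, and the target is an arbitrary compact complex
manifold.
\end{abstract}

\section{Main Results.}

The aim of this note is an elementary proof of the general second main
theorem of J.~Noguchi \cite{n11}. We first recall the statement.

{\bf (a)} Throughout, $M$ is an $n$-dimensional compact complex manifold
with a hermitian metric form $\omega$, and $\nabla$ is a $C^\infty$
connection in its holomorphic tangent bundle $\T(M)$. No relation between
$\nabla$ and $\omega$ is assumed, and $\nabla$ may have torsion.
A holomorphic curve $f$ in $M$ has the covariant derivatives
$f^{(1)}=f'$, $f^{(l+1)}=\nabla_{f'}f^{(l)}$, and the Wronskian
$$
W(\nabla,f)=f^{(1)}\wedge\cdots\wedge f^{(n)},
$$
which is a $C^\infty$ section of $f^*K_M^*$. The curve is called
{\it $\nabla$-nondegenerate} when $W(\nabla,f)\not\equiv0$. A complex
submanifold is {\it $\nabla$-totally geodesic} when $\nabla_XY$ is
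tangent to it whenever $X$ and $Y$ are.

\begin{thm}[{\cite[Theorem 1.1]{n11}}]
\label{smt}
Let $D=\sum_iD_i$ be a reduced simple normal crossing divisor on $M$,
and let $f:\C\to M$ be a $\nabla$-nondegenerate holomorphic curve.
Suppose that
\begin{enumerate}
\item[{\rm (i)}] $\log|w|$ is subharmonic, where $w$ is the coefficient
of $W(\nabla,f)$ in any local holomorphic frame;
\item[{\rm (ii)}] the components $D_i$ are $\nabla$-totally geodesic.
\end{enumerate}
Then
\begin{equation}
\label{ineq}
T_f(r,L(D))+T_f(r,K_M)\leq\sum_iN_n(r,f^*D_i)+S_f(r).
\end{equation}
\end{thm}

The notation is the usual one (cf.\ \cite{nw14}). The functions $T_f(r)$,
$T_f(r,L)$, $N(r,f^*D)$ and $N_n(r,f^*D_i)$ are the integrals
$\int_1^r\frac{ds}{s}\int_{|z|<s}$ of $f^*\omega$, $f^*c_1(L)$, $f^*D$
and $(f^*D_i)_n$, respectively. Here $c_1(L)$ is the Chern form of a
hermitian metric in $L$, and $(\,\cdot\,)_n$ replaces each multiplicity
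$\nu$ by $\min\{\nu,n\}$. The error term is
$S_f(r)=O(\log r+\log T_f(r))\,||$, where ``$||$'' means that a set of
radii of finite Lebesgue measure is excluded. Our proof gives it
explicitly as
$$
\frac{n(n+1)}{2}\bigl(5\log T_f(r)+2\log r\bigr)+O(1)\quad||.
$$

As in \cite{n11}, the Fubini--Study connection yields the theorem of
H.~Cartan \cite{c33} (see \S4).

\begin{cor}
\label{cartan}
If $H_1,\ldots,H_q$ are hyperplanes of $\pnc$ in general position and
the image of a holomorphic curve $f:\C\to\pnc$ lies in no hyperplane, then
$$
(q-n-1)\,T_f(r,O(1))\leq\sum_iN_n(r,f^*H_i)+S_f(r).
$$
\end{cor}

{\bf (b)} Let $\sigma$ be a section defining $D$. Following Cartan and
Noguchi, one reduces Theorem \ref{smt} by Jensen's formula to an estimate
of $\|W(\nabla,f)\|/\|\sigma\circ f\|$ on circles. We keep this reduction
(\S3) and replace the proof of the estimate, which is the main work.
In \cite[Lemma 2.3]{n11} the estimate is obtained for algebraic $M$, by
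expanding the $f^{(l)}$ in rational coordinates, bounding the Christoffel
symbols and their derivatives term by term, and applying Nevanlinna's
lemma on logarithmic derivative. In \S2 we use two observations instead.
\begin{enumerate}
\item The component of $f^{(l)}$ normal to $D_i$ is a smooth function of
the jet of $f$ which vanishes on the jets of curves in $D_i$. Its
Lipschitz continuity is all that is needed.
\item Most circles $|z|=r$ lie in the middle of an annulus, not too thin,
on which $f$ has small area and omits $D$. On discs in this annulus $f$
stays in one chart, where the inequalities of Cauchy and Harnack apply.
\end{enumerate}
No meromorphic function on $M$ is involved, so the proof covers
non-algebraic and non-K\"ahler manifolds. If $M$ is algebraic and
Nevanlinna's lemma is granted, the first observation alone suffices
(Remark \ref{alg}).

Wronskians of connections were used in value distribution theory by
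Y.-T.~Siu \cite{s87}. P.~Wang and S.-Y.~Xie \cite{wx26} recently showed
that, for $n\geq2$, a connection satisfying (i) for all holomorphic discs
exists exactly when $M$ has a holomorphic projective connection; they
quote Theorem \ref{smt} from \cite{n11}. Here (i) is assumed only for the
given curve.

Several of our ingredients have precedents. Proximity to the jet space of
a divisor is the subject of the geometric lemmas on logarithmic derivative
for projective varieties; see K.~Yamanoi \cite{y04} and P.~Lin \cite{l25}.
Lemma \ref{area} is the well-known small-area estimate (cf.\
\cite[\S4.3]{ms04}, \cite{d17}), which we prove by the maximum trick used
by R.~Brody \cite{b78}. The choice of radii is a variant of E.~Borel's
growth lemma \cite{b97}. For meromorphic functions, pointwise bounds for
logarithmic derivatives on most circles are classical; see G.~Gundersen
\cite{g88}.

\section{Totally geodesic divisors and an estimate of the Wronskian.}

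We write $\Delta(a,s)=\{|z-a|<s\}$, $\Delta=\Delta(0,1)$ and
$\del=\del/\del z$. Fix finitely many biholomorphic charts
$x=(x^1,\ldots,x^n):U\to\Delta(0,2)^n$ on $M$ with two properties:
\begin{itemize}
\item the sets $V=x^{-1}(\Delta^n)$, which we call {\it boxes}, cover $M$;
\item the components $D_i$ that meet $U$ are given there by
$x^1=0,\ \ldots,\ x^p=0$, one equation each, where $p\geq0$ depends on
the chart.
\end{itemize}
For a holomorphic curve $g=(g^1,\ldots,g^n)$ in $U$, the components of the
covariant derivatives are
\begin{equation}
\label{rec}
g^{(1)k}=\del g^k,\qquad
g^{(l+1)k}=\del g^{(l)k}
+\sum_{\alpha,\beta}(\Gamma^k_{\alpha\beta}\circ g)\,
\del g^\alpha\,g^{(l)\beta},
\end{equation}
where $\Gamma^k_{\alpha\beta}$ are the Christoffel symbols of $\nabla$.
An affine change of variable with derivative $\lambda$ multiplies the
$l$-th covariant derivative by $\lambda^l$. Hence, with
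$\gamma=n(n+1)/2$,
\begin{equation}
\label{scale}
W(\nabla,g)(0)=\lambda^\gamma\,W(\nabla,f)(z)
\quad\hbox{for } g(\zeta)=f(z+\lambda\zeta).
\end{equation}

In this section we assume (ii), but not (i). For $k\leq p$, condition (ii)
says that $\Gamma^k_{\alpha\beta}$ vanishes on $\{x^k=0\}$ when
$\alpha\neq k$ and $\beta\neq k$. Induction in \eqref{rec} then gives
\begin{equation}
\label{tang}
g^k\equiv0\ \Longrightarrow\ g^{(l)k}\equiv0\ \hbox{ for all } l
\qquad(k\leq p).
\end{equation}

\begin{lem}
\label{jet}
There is a constant $C$ with the following property. Let
$g^k(\zeta)=\sum_{j\geq0}a^k_j\zeta^j$, $1\leq k\leq n$, be a germ of a
holomorphic curve in one of the charts, with $|a^k_j|\leq1$ for all $k$
and all $j\leq n$. Then
$$
\|W(\nabla,g)(0)\|\leq C\prod_{k=1}^p\ \max_{0\leq j\leq n}|a^k_j|.
$$
By Cauchy's inequality, this applies to every holomorphic map from
$\Delta$ into a box.
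\end{lem}

\begin{pf}
The point $a=(a^k_j)_{1\leq k\leq n,\,0\leq j\leq n}$ lies in the closed
unit polydisc $Q\subset\C^{n(n+1)}$. By \eqref{rec}, $g^{(l)k}$ is a
polynomial in the $\del^jg^\alpha$, $1\leq j\leq l$, whose coefficients
are fixed $C^\infty$ functions on $U$ composed with $g$. So for $l\leq n$
we have $g^{(l)k}(0)=P_{lk}(a)$, where $P_{lk}$ is independent of $g$ and
$C^\infty$ near $Q$. In particular $P_{lk}$ is bounded and Lipschitz
on $Q$.

Let $k\leq p$. Replacing the component $g^k$ by $0$ changes $a$ into a
point $a'\in Q$, and $P_{lk}(a')=0$ by \eqref{tang}. Therefore
$$
|P_{lk}(a)|=|P_{lk}(a)-P_{lk}(a')|
=O\Bigl(\max_{0\leq j\leq n}|a^k_j|\Bigr).
$$
This bounds the first $p$ columns of $\det(P_{lk}(a))$, and the other
columns are $O(1)$. The lemma follows, because
$\|\frac{\del}{\del x^1}\wedge\cdots\wedge\frac{\del}{\del x^n}\|$ is
bounded on $\overline V$.
\end{pf}

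We normalize $\omega$ so that $g^*\omega$ is $\|g'\|^2$ times Lebesgue
measure.

\begin{lem}
\label{area}
There is $\epsilon\in(0,1]$ such that every holomorphic map $g$ from a
neighborhood of $\overline\Delta$ to $M$ with
$\int_\Delta g^*\omega<\epsilon$ sends $\Delta(0,1/2)$ into a box.
\end{lem}

\begin{pf}
Choose $\delta>0$ such that every closed ball of radius $\delta$ in $M$
lies in a box. Choose $c>0$ such that $c|v|\leq\|v\|\leq c^{-1}|v|$ for
tangent vectors on every box, where $|v|$ is the euclidean norm. Put
$\epsilon=\min\{1,\pi c^4\delta^2/4\}$.

Let $(1-|\zeta|)\|g'(\zeta)\|$ attain its maximum over $\overline\Delta$
at $a$. If the maximum is at most $\delta$, then $\|g'\|\leq2\delta$ on
$\Delta(0,1/2)$. The image of this disc is then within distance $\delta$
of $g(0)$, and we are done.

Otherwise $s=\delta/(2\|g'(a)\|)$ is less than $(1-|a|)/2$, so
$\|g'\|\leq2\|g'(a)\|$ on $\Delta(a,s)$ by maximality. Thus
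$g(\Delta(a,s))$ is within distance $\delta$ of $g(a)$ and lies in a box.
In its coordinates $|g'|^2$ is subharmonic, whence
$$
\int_\Delta g^*\omega\geq c^2\pi s^2|g'(a)|^2
\geq c^4\pi s^2\|g'(a)\|^2\geq\epsilon,
$$
contrary to the hypothesis.
\end{pf}

Now let $f:\C\to M$ be $\nabla$-nondegenerate. Then $f$ is nonconstant, so
$T_f(r)\to\infty$. By \eqref{tang} its image lies in no $D_i$, so $f^*D$
is a divisor on $\C$. Take a holomorphic section $\sigma$ of $L(D)$ with
divisor $D$, scaled so that $\|\sigma\|\leq1$, and put
$$
\xi=\frac{\|W(\nabla,f)\|}{\|\sigma\circ f\|}.
$$
With $dd^c=\frac{i}{2\pi}\del\bar\del$, Jensen's formula for a function
$u$ that is locally a difference of subharmonic functions reads
\begin{equation}
\label{jensen}
\int_1^r\frac{ds}{s}\int_{|z|<s}dd^cu
=\frac12\int_{|z|=r}u\,\frac{d\theta}{2\pi}+O(1).
\end{equation}
For $u=\log\|\sigma\circ f\|^2$ it is the first main theorem,
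\begin{equation}
\label{fmt}
\int_{|z|=r}\log\frac1{\|\sigma\circ f\|}\,\frac{d\theta}{2\pi}
+N(r,f^*D)=T_f(r,L(D))+O(1).
\end{equation}
Both terms on the left are non-negative, so both are $O(T_f(r))$.

\begin{lem}
\label{main}
We have
$$
\int_{|z|=r}\log^+\xi\,\frac{d\theta}{2\pi}
\leq\gamma\bigl(5\log T_f(r)+2\log r\bigr)+O(1)\quad||.
$$
\end{lem}

\begin{pf}
{\bf (1)} {\it The annulus.} We count area and intersection points
together:
$$
A(r)=\int_{|z|<r}(f^*\omega+f^*D),\qquad
\rho=\rho(r)=(1+A(r))^{-2}.
$$
Take $\epsilon$ from Lemma \ref{area}. Since $A$ is nondecreasing, the sets
$$
I_m=\{r\geq0:\ m\epsilon\leq A(r)<(m+1)\epsilon\},\qquad m=0,1,2,\ldots,
$$
are intervals, possibly empty or reduced to a point, which cover
$[0,\infty)$. Discard the points of $I_m$ at distance at most
$(1+m\epsilon)^{-2}$ from an end point of $I_m$. The discarded set has
finite total measure. If $r\in I_m$ remains, then $r\pm\rho\in I_m$, so
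\begin{equation}
\label{thin}
A(r+\rho)-A(r-\rho)<\epsilon\quad||.
\end{equation}

To bound $\rho$ from below, put
$B(r)=\int_1^rA(s)\frac{ds}{s}=T_f(r)+N(r,f^*D)$, which is $O(T_f(r))$.
Since $\int_2^\infty B'B^{-2}\,dr\leq1/B(2)<\infty$, we have
$A(r)/r=B'(r)\leq B(r)^2\ ||$. Hence
\begin{equation}
\label{width}
1/\rho=O\bigl(r^2\,T_f(r)^4\bigr)\quad||.
\end{equation}

{\bf (2)} {\it The pointwise bound.} Let $r$ satisfy \eqref{thin}, let
$|z|=r$, and let $0<t\leq1/2$. On $\Delta(z,\rho)$ the curve $f$ has area
less than $\epsilon$. It also omits $D$ there, since a point of $f^*D$ has
mass at least $1\geq\epsilon$. By Lemma \ref{area}, $f$ maps
$\Delta(z,\rho/2)$ into $V\setminus D$ for some box $V$.

For $k\leq p$ the function $-\log|f^k|$ is therefore positive and harmonic
on $\Delta(z,\rho/2)$. Put $g(\zeta)=f(z+t\rho\zeta/2)$. Harnack's
inequality gives
$$
\sup_\Delta|g^k|\leq|f^k(z)|^{\frac{1-t}{1+t}}\leq|f^k(z)|^{1-2t},
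\qquad k\leq p,
$$
and by Cauchy's inequality the Taylor coefficients of $g^k$ obey the same
bound. On $V$ we have $|x^1\cdots x^p|=O(\|\sigma\|)$. So \eqref{scale}
and Lemma \ref{jet} yield
$$
(t\rho/2)^\gamma\,\|W(\nabla,f)(z)\|
\leq C\prod_{k=1}^p|f^k(z)|^{1-2t}
\leq C'\,\|\sigma(f(z))\|^{1-2t},
$$
with $C'\geq1$ independent of $r$, $z$ and $t$. Consequently
\begin{equation}
\label{point}
\log^+\xi(z)\leq\gamma\log\frac{2}{t\rho}
+2t\log\frac1{\|\sigma(f(z))\|}+\log C'.
\end{equation}

For large $r$ take $t=1/T_f(r)$ and average \eqref{point} over $|z|=r$.
The second term on the right contributes $O(1)$ by \eqref{fmt}. The first
is at most $\gamma\log(r^2T_f(r)^5)+O(1)\ ||$ by \eqref{width}.
\end{pf}

\begin{rmk}\rm
\label{alg}
In the algebraic setting of \cite[Lemma 2.3]{n11}, Lemma \ref{jet} reduces
the estimate at once to Nevanlinna's lemma. Take the $x^k$ rational. For
each box met by $f$ the functions $f^k=x^k\circ f$ are then meromorphic
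on $\C$, with characteristic $O(T_f(r))$. Let
$\Lambda=1+\sum|\del^jf^k/f^k|$, summed over these boxes, all
$f^k\not\equiv0$ and $1\leq j\leq n$. If $\Lambda(z)<\infty$, then in a
box containing $f(z)$ the germ $f(z+\zeta/\Lambda(z))$ has
$|a^k_j|\leq|f^k(z)|<1$ for $j\leq n$. Hence $\xi=O(\Lambda^\gamma)$, and
the mean of $\log\Lambda$ over $|z|=r$ is $S_f(r)$ by the lemma on
logarithmic derivative. This remark is not used below.
\end{rmk}

\section{Proof of Theorem \ref{smt}.}

Since $\C$ is connected and $W(\nabla,f)\not\equiv0$, the subharmonic
functions $\log|w|$ in (i) are not identically $-\infty$ on any open set.
Any two of them differ by a harmonic function, so $dd^c\log|w|^2$ is a
well-defined positive measure on $\C$.

We estimate its mass at a point $z_0$. Let $\nu_i\geq0$ be the
multiplicity of $f^*D_i$ at $z_0$, and put $\kappa=\sum_i(\nu_i-n)^+$.
Fix $\lambda>0$ such that $f$ maps $\Delta(z_0,2\lambda)$ into a box, and
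apply Lemma \ref{jet} to $g(\zeta)=f(z+\lambda\zeta)$ for
$|z-z_0|<\lambda$. If $D_i=\{x^k=0\}$ in this box, then
$$
a^k_j=\frac{\lambda^j}{j!}\,\del^jf^k(z)
=O\bigl(|z-z_0|^{(\nu_i-n)^+}\bigr),\qquad0\leq j\leq n.
$$
Hence $w(z)=O(|z-z_0|^\kappa)$. The function $\log|w|-\kappa\log|z-z_0|$
is thus subharmonic and bounded above on a punctured disc about $z_0$, so
it extends subharmonically across $z_0$. It follows that $dd^c\log|w|^2$
has mass at least $\kappa$ at $z_0$. As $z_0$ was arbitrary,
$$
dd^c\log|w|^2\geq f^*D-\sum_i(f^*D_i)_n.
$$
By the Poincar\'e--Lelong formula,
\begin{align*}
dd^c\log\xi^2
&=f^*c_1(L(D))+f^*c_1(K_M)+dd^c\log|w|^2-f^*D\\
&\geq f^*c_1(L(D))+f^*c_1(K_M)-\sum_i(f^*D_i)_n.
\end{align*}
Jensen's formula \eqref{jensen} turns this into
$$
T_f(r,L(D))+T_f(r,K_M)\leq\sum_iN_n(r,f^*D_i)
+\int_{|z|=r}\log\xi\,\frac{d\theta}{2\pi}+O(1),
$$
and Lemma \ref{main} gives \eqref{ineq}. \hfill{\it Q.E.D.}

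\section{Cartan's second main theorem and an example.}

{\it Proof of Corollary \ref{cartan}.}
In a standard affine chart of $\pnc$ the Fubini--Study connection has the
Christoffel symbols
\begin{equation}
\label{fs}
\Gamma^k_{\alpha\beta}
=-\frac{\delta^k_\alpha\,\bar x^\beta+\delta^k_\beta\,\bar x^\alpha}
{1+|x|^2}.
\end{equation}
So $\nabla_XY$ differs from the ordinary derivative of $Y$ along $X$ by a
linear combination of $X$ and $Y$. In particular, hyperplanes are
$\nabla$-totally geodesic. By induction, $f^{(l)}-\del^lf$ is a linear
combination of $\del f,\ldots,\del^{l-1}f$ with $C^\infty$ coefficients.
Therefore $w=\det(\del^lf^k)_{1\leq l,k\leq n}$. This is the ordinary
Wronskian of the linearly independent functions $1,f^1,\ldots,f^n$, so it
is holomorphic and not identically zero. Theorem \ref{smt} applies with
$L(D)=O(q)$ and $K_{\pnc}=O(-n-1)$. \hfill{\it Q.E.D.}
\medskip

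The holomorphy of this Wronskian is due to Siu \cite{s87} for $n=2$ and
to Noguchi \cite[Theorem 4.1]{n11} in general. The induction just used is
the projective invariance of the Wronskian, as in \cite[\S5]{wx26}.

\begin{rmk}\rm
The computation in \cite[\S2]{n11} uses the vanishing of
$\Gamma^k_{\alpha\beta}$ on $\{x^k=0\}$ for all $\alpha,\beta$.
Condition (ii) gives this only when $\alpha\neq k$ and $\beta\neq k$; in
\eqref{fs}, for instance, $\Gamma^1_{12}$ is not identically zero on
$\{x^1=0\}$. Lemma \ref{jet} requires only the weaker vanishing.
\end{rmk}

{\it Example.} The non-algebraic case of Theorem \ref{smt} does occur.
For $n\geq2$ the flat connection of $\C^n$ descends to the Hopf manifold
$M=(\C^n\setminus\{0\})/(x\sim2x)$, which is not K\"ahler. All Wronskians
are holomorphic, and hyperplanes through the origin in general position
define a divisor $D$ satisfying (ii). The image in $M$ of
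$(e^z,e^{2z},\ldots,e^{nz})$ is a $\nabla$-nondegenerate curve.

\end{document}
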